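\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\SAv}{SAv}
\DeclareMathOperator{\ide}{id}
\DeclareMathOperator{\cyc}{cyc}

\begin{document}

\title{Strong Avoidance of Increasing Patterns at Every Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A permutation $\pi$ \emph{strongly avoids} a pattern if neither $\pi$ nor $\pi^2$ contains it. B\'ona and Smith showed that a permutation that strongly avoids $12\cdots(k+1)$ has length at most $k^3$. Burcroff and Defant showed that the number of such permutations of length exactly $k^3$ lies between $k^{(1/2+o(1))k^3}$ and $k^{(2+o(1))k^3}$. We determine this number for every length $n\leq k^3$, up to a factor $e^{O(n)}$: its $n^\text{th}$ root is within an absolute constant factor of $\min\{n,k^4/n\}$. For $k^2\leq n\leq k^3$, we also count, to the same precision, those that have at least $t$ cycles for any $t\leq n/3$, and those whose order divides $3$.
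\end{abstract}
\maketitle

\section{Introduction}\label{Sec:Intro}

Let $S_n$ be the group of permutations of $[n]=\{1,\ldots,n\}$, and identify $\pi\in S_n$ with the word $\pi(1)\cdots\pi(n)$. The permutation $\pi$ \emph{avoids} a pattern $\tau$ if no subsequence of this word is in the same relative order as $\tau$. We write $\Av_n(\tau)$ for the set of such permutations in $S_n$. This article concerns the increasing pattern $\ide_{k+1}=12\cdots(k+1)$.

B\'ona and Smith \cite{BonaSmith} brought the group structure into this subject by calling $\pi$ \emph{strongly $\tau$-avoiding} when $\pi,\pi^2\in\Av_n(\tau)$. Let $\SAv_n(\tau)$ be the set of these permutations. They proved that $\SAv_n(\ide_{k+1})$ is empty when $n>k^3$ and conjectured that it is nonempty when $n=k^3$. Burcroff and Defant \cite{BurcroffDefant} confirmed the conjecture by means of the Robinson--Schensted--Knuth (RSK) correspondence. Their main theorem gives
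\begin{equation}\label{EqBD}
k^{k^3/2+O(k^3/\log k)}\leq|\SAv_{k^3}(\ide_{k+1})|\leq k^{2k^3+O(k^3/\log k)}.
\end{equation}
Later articles on strong avoidance and its variants, such as \cite{ArcherGeary,ArcherGraves,PanGuo}, concentrate on short patterns.

Our main result gives matching bounds at every length for which the set is nonempty.

\begin{theorem}\label{Thm1}
There are absolute constants $c_1,c_2>0$ such that for all positive integers $k$ and $n$ with $n\leq k^3$, we have
\[\left(c_1\min\left\{n,\frac{k^4}{n}\right\}\right)^n\leq|\SAv_n(\ide_{k+1})|\leq\left(c_2\min\left\{n,\frac{k^4}{n}\right\}\right)^n.\]
\end{theorem}

At the endpoint $n=k^3$, our proof replaces \eqref{EqBD} with
\[\left(\frac{k}{4e}\right)^{k^3}\leq|\SAv_{k^3}(\ide_{k+1})|\leq(c_2k)^{k^3}.\]
The theorem also has a probabilistic interpretation. As we recall in Section~\ref{Sec:Prelim}, $|\Av_n(\ide_{k+1})|=k^{2n}e^{O(n)}$ when $n\geq k^2$. Hence, for $k^2\leq n\leq k^3$,
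\[\frac{|\SAv_n(\ide_{k+1})|}{n!}=\left(\frac{|\Av_n(\ide_{k+1})|}{n!}\right)^2e^{O(n)}.\]
For a uniformly random $\pi$, the events that $\pi$ and $\pi^2$ avoid $\ide_{k+1}$ are therefore independent up to a factor $e^{O(n)}$. This holds up to and including $n=k^3$, although the two events are disjoint when $n=k^3+1$.

We deduce Theorem~\ref{Thm1} from a refinement that keeps track of the number $\cyc(\pi)$ of cycles of $\pi$.

\begin{theorem}\label{Thm2}
Uniformly for integers $k,n$ with $1\leq k^2\leq n\leq k^3$ and real numbers $t$ with $0\leq t\leq n/3$, we have
\[\big|\{\pi\in\SAv_n(\ide_{k+1}):\cyc(\pi)\geq t\}\big|=\left(\frac{k^4}{n}\right)^n\left(\frac{n}{k^3}\right)^{2t}e^{O(n)}.\]
\end{theorem}

The range of $t$ is essentially complete. At most $k$ points of a permutation in $\SAv_n(\ide_{k+1})$ lie in cycles of length $1$ or $2$, so it has at most $n/3+k$ cycles.

Let $\Omega_n^{\{1,3\}}(\tau)$ be the set of permutations in $\Av_n(\tau)$ of order $1$ or $3$. Burcroff and Defant enumerated these sets for $\tau\in\{231,312\}$ and proposed studying other patterns. We obtain the following estimate for increasing patterns.

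\begin{corollary}\label{Cor1}
Uniformly for $k^2\leq n\leq k^3$, we have
\[\big|\Omega_n^{\{1,3\}}(\ide_{k+1})\big|=\left(\frac{k^2}{n^{1/3}}\right)^ne^{O(n)}.\]
\end{corollary}

Section~\ref{Sec:Lower} proves the lower bounds. It orders a three-dimensional grid lexicographically by linear forms, an idea that Beame, Blais, and Huynh-Ngoc \cite{BBH} used to construct permutations with short common subsequences. We choose forms that are compatible with a rotation of the grid and that leave many ties. Individual elements of order $3$ in $\SAv_{k^3}(\ide_{k+1})$ already appear in \cite[Section~7]{BurcroffDefant}.

Sections~\ref{Sec:Sketches} and \ref{Sec:Upper} prove the upper bounds. We first record approximate plots of $\pi$ and $\pi^2$, and we then encode the cycles of $\pi$ one entry at a time. This is an instance of the entropy method (compare \cite{Radhakrishnan}). The main estimate, Lemma~\ref{LemStairs}, is a variant of the weighted triangle-counting inequality discussed in \cite{Friedgut}. It exploits the fact that three reversals of order cannot compose to the identity, which is also the reason for the bound $n\leq k^3$.

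\section{Preliminaries and Notation}\label{Sec:Prelim}

Logarithms are natural, and all implied constants are absolute. A factor $e^{O(n)}$ in an equality is bounded both above and below. We compose maps from right to left.

The \emph{plot} of $\pi\in S_n$ is the set $\{(x,\pi(x)):x\in[n]\}$. The \emph{color} of a point of the plot is the greatest length of an increasing subsequence that ends there. Points of the same color form a decreasing sequence, and if $\pi$ avoids $\ide_{k+1}$, then all colors lie in $[k]$.

A permutation is determined by the colors of its positions and of its values, so $|\Av_n(\ide_{k+1})|\leq k^{2n}$. If $n\geq k^2$, then a Young diagram with $n$ boxes, $k$ columns, and $\lceil n/k\rceil$ rows has all hook lengths at most $2n/k$. RSK and the hook-length formula then give $|\Av_n(\ide_{k+1})|\geq(k/(2e))^{2n}$. This justifies the estimate quoted in the introduction, which we will not use again.

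For a real matrix $X$, let $\|X\|$ be its Euclidean operator norm, and let $\|X\|_F$ be the square root of the sum of the squares of its entries. We have $\|XY\|_F\leq\|X\|_F\|Y\|$ and $\|XY\|_F\leq\|X\|\|Y\|_F$. We also need the following form of Jensen's inequality. If $q_i,u_i>0$ and $N=\sum_iq_i$, then
\begin{equation}\label{EqJensen}
\sum_iq_i\log\frac{u_i}{q_i}\leq N\log\frac{\sum_iu_i}{N}.
\end{equation}

\section{Constructing Permutations that Strongly Avoid \texorpdfstring{$\ide_{k+1}$}{id(k+1)}}\label{Sec:Lower}

Define linear maps $\rho:\mathbb Z^3\to\mathbb Z^3$ and $\kappa:\mathbb Z^3\to\mathbb Z^2$ by
\[\rho(a,b,c)=(b,c,a)\quad\text{and}\quad\kappa(a,b,c)=(a-b+c,\ a-c),\]
and order $\mathbb Z^2$ lexicographically. On the grid $[r]^3$, the rotation $\rho$ has $r$ fixed points and $(r^3-r)/3$ orbits of size $3$.

\begin{lemma}\label{LemGrid}
The map $\kappa$ takes at most $4r^2$ values on $[r]^3$. If $u,v\in[r]^3$ are distinct and satisfy $\kappa(u)\leq\kappa(v)$ and $\kappa(\rho u)\leq\kappa(\rho v)$, then the first coordinate of $u$ is smaller than that of $v$. In particular, the pair $(\kappa(u),\kappa(\rho u))$ determines $u$.
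\end{lemma}

\begin{proof}
Since $\kappa(1,2,1)=(0,0)$, each value is attained at a point $(a,b,c)\in[r]^3$ with $a=1$, $b\leq2$, or $c=1$. There are at most $4r^2$ such points.

Now write $v-u=(a,b,c)$. The hypotheses say that $(a-b+c,a-c)$ and $(a+b-c,b-a)$ are both at least $(0,0)$. Adding their first entries gives $a\geq0$. If $a=0$, then both first entries vanish, so $b=c$. The second entries then give $c\leq0\leq b$, so $u=v$. Thus, $a>0$.
\end{proof}

\begin{definition}
An \emph{$(r,s)$-model} for $\gamma\in S_n$ is a map $\phi:[n]\to[r]^3$ with $\phi\gamma=\rho\phi$ such that every fiber of $\phi$ has at most $s$ elements and every fiber over a fixed point of $\rho$ has at most one element.
\end{definition}

\begin{lemma}\label{LemModel}
Suppose $\gamma\in S_n$ has an $(r,s)$-model, where $r\min\{s,4\sqrt s\}\leq k$. Then $\SAv_n(\ide_{k+1})$ contains at least
\[2^{-n}\left(\frac{n}{4er^2}\right)^ns^{-\cyc(\gamma)}\]
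conjugates of $\gamma$. If $s=1$, the factor $2^{-n}$ can be omitted.
\end{lemma}

\begin{proof}
Let $\phi$ be the model. Call $\sigma\in S_n$ \emph{admissible} if $\sigma(x)<\sigma(y)$ whenever $\kappa\phi(x)<\kappa\phi(y)$. Choosing such a $\sigma$ amounts to ordering each level set of $\kappa\phi$. There are at most $4r^2$ level sets, say of sizes $n_1,n_2,\ldots$, so the number of admissible permutations is
\[\prod_in_i!\geq\frac{n!}{(4r^2)^n}\geq\left(\frac{n}{4er^2}\right)^n.\]

Given an admissible $\sigma$, put $\pi=\sigma\gamma\sigma^{-1}$ and $\psi=\phi\sigma^{-1}$. Then $\psi\pi=\rho\psi$, and $\kappa\psi$ is weakly increasing. Suppose $x<y$ and $\psi(x)\neq\psi(y)$. If $\pi(x)<\pi(y)$, then Lemma~\ref{LemGrid} shows that $\psi(x)$ has a smaller first coordinate than $\psi(y)$. If $\pi^2(x)<\pi^2(y)$, then the same lemma, applied to $\rho^2\psi(x)$ and $\rho^2\psi(y)$, shows that $\psi(x)$ has a smaller third coordinate than $\psi(y)$. Therefore, the positions of an increasing subsequence of $\pi$ or of $\pi^2$ meet at most $r$ fibers of $\psi$. If $s\leq16$, then $rs\leq k$, so $\pi\in\SAv_n(\ide_{k+1})$ for every admissible $\sigma$.

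Suppose $s>16$, and choose an admissible $\sigma$ uniformly at random. The orders that it induces on the fibers of $\phi$ are independent and uniform. Consider an orbit of $\rho$ of size $3$ with nonempty fibers. Restricting $\pi$ and $\pi^2$ to the three corresponding fibers of $\psi$ gives six patterns. Each comes from a bijection between two different fibers, so each is a uniformly random permutation of some fixed length at most $s$. For $j=\lfloor4\sqrt s\rfloor+1$, such a permutation contains $\ide_j$ with probability at most
\[\frac{1}{j!}\binom sj\leq\left(\frac{e^2s}{j^2}\right)^j\leq2^{-j}<\frac1{12}.\]
Hence, all six patterns avoid $\ide_j$ with probability at least $1/2$. These events are independent for different orbits, so they all occur with probability at least $2^{-n}$. When they do, every increasing subsequence of $\pi$ or $\pi^2$ has length at most $4r\sqrt s\leq k$.

It remains to bound the number of admissible $\sigma$ that produce a given $\pi$. The map $\kappa\psi$ does not depend on $\sigma$, because it is the weakly increasing rearrangement of $\kappa\phi$. Since $\kappa\rho\psi=\kappa\psi\pi$, Lemma~\ref{LemGrid} shows that $\pi$ determines $\psi$. The equation $\psi\sigma=\phi$ leaves at most $s$ choices for each value of $\sigma$, and the equation $\sigma\gamma=\pi\sigma$ determines $\sigma$ from one value on each cycle of $\gamma$. There are thus at most $s^{\cyc(\gamma)}$ possibilities.
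\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{Thm2} and Corollary~\ref{Cor1}]
For every $n\leq k^3$, the grid $[k]^3$ has a $\rho$-invariant subset of size $n$: take $\min\{\lfloor n/3\rfloor,(k^3-k)/3\}$ orbits of size $3$, and make up the remainder with fixed points. Identifying this subset with $[n]$ gives a permutation of order $1$ or $3$ with a $(k,1)$-model. By Lemma~\ref{LemModel},
\begin{equation}\label{EqTop}
\big|\{\pi\in\SAv_n(\ide_{k+1}):\pi^3=\ide_n\}\big|\geq\left(\frac{n}{4ek^2}\right)^n\quad\text{for all }n\leq k^3.
\end{equation}
These permutations have at least $n/3$ cycles. If $n>k^3/260$, then $n/k^2>260^{-2}k^4/n$, and both lower bounds follow.

Now assume $k^2\leq n\leq k^3/260$, and put
\[r=\left\lceil\frac{64n}{k^2}\right\rceil\quad\text{and}\quad s=\left\lfloor\frac{k^2}{16r^2}\right\rfloor.\]
We have $64\leq r\leq65n/k^2\leq k/4$. It follows that $s\geq k^2/(32r^2)$ and that
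\[4r\sqrt s\leq k,\qquad1\leq s\leq\left(\frac{k^3}{n}\right)^2\leq n,\qquad(r^3-r)s\geq\frac{rk^2}{64}\geq n.\]
Write $\lfloor n/3\rfloor=s_1+\cdots+s_m$, where $1\leq s_i\leq s$ and $m=\lceil\lfloor n/3\rfloor/s\rceil\leq(r^3-r)/3$. Let $v=n-3\lfloor n/3\rfloor$. Choose $m$ orbits of size $3$ and $v$ fixed points in $[r]^3$. Let $\phi:[n]\to[r]^3$ have fibers of size $s_i$ over the points of the $i^\text{th}$ orbit and fibers of size $1$ over the chosen fixed points.

A permutation $\gamma$ with $\phi\gamma=\rho\phi$ is specified by bijections between successive fibers. We can make $\gamma^3$ act as any prescribed permutation on one fiber over the $i^\text{th}$ orbit, so $\gamma$ can have any number of cycles from $1$ to $s_i$ over that orbit. Thus, $\cyc(\gamma)$ can be any integer from $m+v$ to $\lfloor n/3\rfloor+v$, and we can arrange that
\[t\leq\cyc(\gamma)\leq t+n/s+3.\]
When $t=n/3$, we can do this with $\gamma^3=\ide_n$. Since $s^{n/s+3}=e^{O(n)}$ and $n/r^2\geq65^{-2}k^4/n$, Lemma~\ref{LemModel} supplies at least $(k^4/n)^n(n/k^3)^{2t}e^{-O(n)}$ conjugates of $\gamma$ in $\SAv_n(\ide_{k+1})$. This proves both lower bounds.
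\end{proof}

\section{Sketches and Staircases}\label{Sec:Sketches}

We turn to the upper bounds. The case $k=1$ is trivial, so fix $k\geq2$ and $k^2\leq n\leq k^3$. Let $M=48$, let $K$ be the power of $2$ with $k\leq K<2k$, and let $m=\lceil n/K\rceil$. Note that $km\leq2n$. Divide $[mK]$ into $m$ consecutive intervals of length $K$, which we call \emph{blocks}.

Given $U\subseteq[n]$, start with the blocks, and repeatedly split into two equal halves any interval that contains more than $M$ elements of $U$. The intervals that remain at the end are the \emph{cells} of $U$. Let $d(U)$ be the number of splits. The \emph{profile} of $U$ records the cells and the number of elements of $U$ in each cell.

If $x\in[mK]$ lies in the cell $I$ and in the block $B$, define
\[w_U(x)=1+\frac{K\,|U\cap I|}{|I|\,|U\cap B|},\]
where the fraction is $0$ if $U\cap B=\emptyset$. The function $w_U$ depends only on the profile of $U$, and it satisfies
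\begin{equation}\label{EqWeights}
1\leq w_U(x)\leq2K\quad\text{and}\quad\sum_{x\in B}w_U(x)\leq2K\quad\text{for every block }B.
\end{equation}
A profile with many splits is expensive to describe. The next lemma shows that it also has large weights, and these will offset the expense.

\begin{lemma}\label{LemWeights}
For every $U\subseteq[n]$, we have $\sum_{x\in U}\log w_U(x)\geq M(d(U)-|U|)\log2$.
\end{lemma}

\begin{proof}
For $x\in U$, the number $w_U(x)-1$ is the telescoping product of the ratios $2|U\cap H'|/|U\cap H|$, where $H$ runs over the split intervals containing $x$ and $H'$ is the half of $H$ containing $x$. Therefore, a split whose halves contain $i$ and $j$ elements of $U$ contributes the factor
\[\left(\frac{2i}{i+j}\right)^i\left(\frac{2j}{i+j}\right)^j\]
to $\prod_{x\in U}(w_U(x)-1)$, where $0^0=1$. This factor is at least $1$ by the convexity of $x\log x$. If $ij=0$, it equals $2^{i+j}>2^M$. Each split with $ij>0$ increases the number of intervals that meet $U$, so there are at most $|U|$ splits of that kind.
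\end{proof}

Let $\pi\in\SAv_n(\ide_{k+1})$. For $a,c\in[k]$, let $A_a$ be the set of positions of the points of color $a$ in the plot of $\pi$, and let $C_c$ be the set of positions of the points of color $c$ in the plot of $\pi^2$. Put $A_a'=\pi(A_a)$ and $C_c'=\pi^2(C_c)$.

\begin{definition}
The \emph{sketch} $\Sigma$ of $\pi$ is the list of the profiles of the $4k$ sets $A_a,A_a',C_c,C_c'$. We write $d(\Sigma)$ for their total number of splits.
\end{definition}

\begin{lemma}\label{LemSketches}
There are at most $2^{20n+3d}$ sketches $\Sigma$ with $d(\Sigma)=d$.
\end{lemma}

\begin{proof}
The splits form a list of $4km\leq8n$ binary trees with $4km+2d$ vertices in total. We can specify these trees by recording, in preorder, whether each vertex is split. This gives at most $2^{8n+2d}$ possibilities. There are $4km+d$ cells, and the numbers attached to them sum to $4n$. These numbers can be chosen in at most $2^{12n+d}$ ways.
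\end{proof}

A \emph{box} is a product $I\times J$ of two intervals, each of which lies within a block. A \emph{staircase} is a sequence of boxes $I_1\times J_1,I_2\times J_2,\ldots$ with $\max I_i<\min I_{i+1}$ and $\min J_i>\max J_{i+1}$ for all $i$. The important feature of the following bound is that it does not depend on the number of boxes.

\begin{lemma}\label{LemStairs}
Let $\mathcal X,\mathcal Y,\mathcal Z$ be staircases. Let $X$ and $Y$ be nonnegative $mK\times mK$ matrices supported on the boxes of $\mathcal X$ and $\mathcal Y$, respectively, such that the sum of the squares of the entries in each box is at most $1$. Let $g,h:[mK]\to[0,\infty)$ satisfy $\sum_{x\in B}g(x)^2\leq1$ and $\sum_{z\in B}h(z)^2\leq1$ for every block $B$. Put $Z(x,z)=g(x)h(z)$ if $(x,z)$ lies in a box of $\mathcal Z$, and put $Z(x,z)=0$ otherwise. Then
\[\sum_{x,y,z}X(x,y)Y(y,z)Z(x,z)\leq3.\]
\end{lemma}

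\begin{proof}
Different boxes of a staircase occupy disjoint sets of rows and disjoint sets of columns, so $\|X\|\leq1$ and $\|Y\|\leq1$. For an interval $I$ within a block, let $Z_I$ (respectively, $Z^I$) be obtained from $Z$ by replacing all rows (respectively, columns) outside $I$ with zeros. Each row of $Z$ is supported in a single block, so $\|Z_I\|_F^2\leq\sum_{x\in I}g(x)^2\leq1$. In the same way, $\|Z^I\|_F\leq1$.

We may assume that some triple $(x_0,y_0,z_0)$ contributes a nonzero term. Let $I_1\times J_1$, $I_2\times J_2$, and $I_3\times J_3$ be the boxes of $\mathcal X$, $\mathcal Y$, and $\mathcal Z$ that contain $(x_0,y_0)$, $(y_0,z_0)$, and $(x_0,z_0)$, respectively. Every triple $(x,y,z)$ that contributes a nonzero term satisfies at least one of the conditions
\[(x,y)\in I_1\times J_1,\qquad(y,z)\in I_2\times J_2,\qquad(x,z)\in I_3\times J_3.\]
Otherwise, the three numbers $(x-x_0)(y-y_0)$, $(y-y_0)(z-z_0)$, and $(x-x_0)(z-z_0)$ would all be negative, although their product is a square.

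By the Cauchy--Schwarz inequality, the triples satisfying the first condition contribute
\[\sum_{(x,y)\in I_1\times J_1}X(x,y)\,(Z_{I_1}Y^T)(x,y)\leq\|Z_{I_1}Y^T\|_F\leq1.\]
Those satisfying the second condition contribute
\[\sum_{(y,z)\in I_2\times J_2}Y(y,z)\,(X^TZ^{J_2})(y,z)\leq\|X^TZ^{J_2}\|_F\leq1.\]
Finally, those satisfying the third condition contribute
\[\sum_{(x,z)\in I_3\times J_3}g(x)\,(XY)(x,z)\,h(z)\leq\|XY\|\leq1.\qedhere\]
\end{proof}

\section{Permutations with a Given Sketch}\label{Sec:Upper}

Fix a sketch $\Sigma$, and suppose $\pi$ has this sketch. Give the \emph{label} $(a,i)$ to the $i^\text{th}$ point from the left among the points of color $a$ in the plot of $\pi$. The set $L_1$ of these $n$ labels depends only on $\Sigma$. The coordinates of the point with label $\lambda=(a,i)$ are the $i^\text{th}$ smallest element of $A_a$ and the $i^\text{th}$ largest element of $A_a'$. Thus, $\Sigma$ determines the cell of $A_a$ and the cell of $A_a'$ that contain these coordinates. Let $R_\lambda$ be the product of these two cells. In the same way, the plot of $\pi^2$ gives a set $L_2$ of labels, which we regard as disjoint from $L_1$, and boxes $R_\nu$ for $\nu\in L_2$.

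A cell contains at most $M$ elements of its set. Consequently, if we fix $a$ and the residue of $i$ modulo $M$, then the boxes $R_{(a,i)}$, listed by increasing $i$, form a staircase. This partitions each of $L_1$ and $L_2$ into at most $Mk$ classes, each of which has a single color and indexes a staircase.

A \emph{state} is a triple $(\lambda,x,y)$ with $\lambda\in L_1$ and $(x,y)\in R_\lambda$. A \emph{step} is a tuple $\eta=(\lambda,\mu,\nu,x,y,z)$ with $\lambda,\mu\in L_1$, $\nu\in L_2$, and
\[(x,y)\in R_\lambda,\qquad(y,z)\in R_\mu,\qquad(x,z)\in R_\nu.\]
We view $\eta$ as a directed edge from the state $\eta^-=(\lambda,x,y)$ to the state $\eta^+=(\mu,y,z)$. If $\lambda,\mu,\nu$ have colors $a,b,c$, then the \emph{weight} of $\eta$ is
\[W(\eta)=\big(w_{A_a}(x)\,w_{C_c}(x)\,w_{A_b'}(z)\,w_{C_c'}(z)\big)^{1/4}.\]
The states, steps, and weights depend only on $\Sigma$.

\begin{lemma}\label{LemSteps}
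Let $p$ be a nonnegative function on states such that $\sum_{(x,y)\in R_\lambda}p(\lambda,x,y)\leq1$ for every $\lambda\in L_1$. Then
\[\sum_\eta\sqrt{p(\eta^-)p(\eta^+)}\,W(\eta)\leq12M^3k^4.\]
\end{lemma}

\begin{proof}
Restrict each of $\lambda,\mu,\nu$ to one of the classes described above, and let $a,b,c$ be the colors of these classes. Put $X(x,y)=\sqrt{p(\lambda,x,y)}$ on each box $R_\lambda$ of the first staircase and $Y(y,z)=\sqrt{p(\mu,y,z)}$ on each box $R_\mu$ of the second. Let
\[g=\frac{(w_{A_a}w_{C_c})^{1/4}}{\sqrt{2K}}\quad\text{and}\quad h=\frac{(w_{A_b'}w_{C_c'})^{1/4}}{\sqrt{2K}}.\]
By \eqref{EqWeights} and the Cauchy--Schwarz inequality, $g$ and $h$ satisfy the hypotheses of Lemma~\ref{LemStairs}. The restricted sum is therefore at most $6K\leq12k$. There are at most $(Mk)^3$ choices for the three classes.
\end{proof}

Call a cycle \emph{short} if its length is $1$ or $2$, and call it \emph{long} otherwise. The points in the short cycles of $\pi\in\SAv_n(\ide_{k+1})$ are fixed by $\pi^2$, so they form an increasing subsequence of $\pi^2$. Hence, there are at most $k$ of them.

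\begin{lemma}\label{LemCount}
Let $\mathcal P\subseteq\SAv_n(\ide_{k+1})$ be a nonempty set of permutations that have the same sketch $\Sigma$, the same cycle type, and the same short cycles. If they have at least $t$ cycles, then
\[|\mathcal P|\leq2^{-4d(\Sigma)}\,k^n\left(\frac{k^3}{n}\right)^{n-2t}e^{O(n)}.\]
\end{lemma}

\begin{proof}
Let $j_1,\ldots,j_\ell$ be the lengths of the long cycles, and let $N=\sum_i(j_i-2)$. Since at most $k<n$ points lie in short cycles, we have
\begin{equation}\label{EqN}
0<N\leq n-2t+k\quad\text{and}\quad N+2\ell\leq n.
\end{equation}

We begin by defining transition probabilities on the steps. For $\pi\in\mathcal P$ and $x\in[n]$, let
\[\eta_\pi(x)=(\lambda,\mu,\nu,x,\pi(x),\pi^2(x)),\]
where $\lambda$ and $\mu$ are the labels of $(x,\pi(x))$ and $(\pi(x),\pi^2(x))$ in the plot of $\pi$, and $\nu$ is the label of $(x,\pi^2(x))$ in the plot of $\pi^2$. If $x$ lies in a cycle of length $j$, put $\theta_\pi(x)=\max\{0,1-2/j\}$. For each step $\eta$, define
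\[q(\eta)=\frac1{|\mathcal P|}\sum_{\pi\in\mathcal P}\ \sum_{x:\,\eta_\pi(x)=\eta}\theta_\pi(x).\]
Then $\sum_\eta q(\eta)=N$. Because $\eta_\pi(x)^+=\eta_\pi(\pi(x))^-$ and $\theta_\pi$ is constant on cycles, the following two sums agree for every state $\xi$, and we call their common value $p(\xi)$:
\begin{equation}\label{EqBalance}
p(\xi)=\sum_{\eta^-=\xi}q(\eta)=\sum_{\eta^+=\xi}q(\eta).
\end{equation}
Each label in $L_1$ belongs to exactly one point in the plot of each $\pi\in\mathcal P$, so $p$ satisfies the hypothesis of Lemma~\ref{LemSteps}. From now on, we consider only steps with $q(\eta)>0$. Put $Q(\eta)=q(\eta)/p(\eta^-)$. The values of $Q$ on the steps leaving any state sum to at most $1$.

Next, we encode the members of $\mathcal P$ by walks. A \emph{marking} of $\pi$ is a choice of one point in each long cycle. If $x$ is the marked point of a cycle of length $j$, record the walk
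\[\eta_\pi(x),\ \eta_\pi(\pi(x)),\ \ldots,\ \eta_\pi(\pi^{j-3}(x)).\]
These $j-2$ steps display $x,\pi(x),\ldots,\pi^{j-1}(x)$ in order. Thus, the $\ell$ recorded walks determine both $\pi$ and its marking. Define the \emph{mass} of a marked permutation to be the product of $Q(\eta)$ over its recorded steps.

The initial states of the walks have distinct labels, and every box has at most $K^2$ points. There are therefore at most $2^nK^{2\ell}$ possible sets of initial states. The lengths of the walks, listed in the order of their initial labels, form a composition of $N$, which leaves at most $2^n$ possibilities. For a fixed initial state and a fixed length, the products of $Q$ along all possible walks sum to at most $1$. Hence, the total mass of all marked permutations is at most $4^nK^{2\ell}$.

All members of $\mathcal P$ have the same number of markings, and the step $\eta_\pi(x)$ is recorded for a proportion $\theta_\pi(x)$ of the markings of $\pi$. The average of the logarithm of the mass is consequently $\sum_\eta q(\eta)\log Q(\eta)$. There are at least $|\mathcal P|$ marked permutations, so the inequality of arithmetic and geometric means gives
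\begin{equation}\label{EqCode}
\log|\mathcal P|\leq n\log4+2\ell\log K+\sum_\eta q(\eta)\log\frac{p(\eta^-)}{q(\eta)}.
\end{equation}

We now estimate the last sum. By \eqref{EqBalance}, we have $\sum_\eta q(\eta)\log p(\eta^-)=\sum_\eta q(\eta)\log p(\eta^+)$. Using \eqref{EqJensen} and Lemma~\ref{LemSteps}, we obtain
\begin{align}
\sum_\eta q(\eta)\log\frac{p(\eta^-)}{q(\eta)}&=\sum_\eta q(\eta)\log\frac{\sqrt{p(\eta^-)p(\eta^+)}\,W(\eta)}{q(\eta)}-\sum_\eta q(\eta)\log W(\eta)\notag\\
&\leq N\log\frac{12M^3k^4}{N}-\sum_\eta q(\eta)\log W(\eta).\label{EqEntropy}
\end{align}
For each $\pi\in\mathcal P$, Lemma~\ref{LemWeights} yields
\[\sum_{x\in[n]}\log W(\eta_\pi(x))=\frac14\sum_U\sum_{u\in U}\log w_U(u)\geq\frac M4(d(\Sigma)-4n)\log2,\]
where $U$ runs over the $4k$ sets $A_a,A_a',C_c,C_c'$. By \eqref{EqWeights}, each summand on the left lies between $0$ and $\log(2K)$. Moreover, $\theta_\pi(x)\geq1/3$ for all but at most $k$ points $x$. Since $M=48$ and $k\log(2K)=O(n)$, averaging over $\pi$ shows that
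\begin{equation}\label{EqGain}
\sum_\eta q(\eta)\log W(\eta)\geq4d(\Sigma)\log2-O(n).
\end{equation}

We have $K<2k$ and $N\log(n/N)\leq n$, so \eqref{EqCode}, \eqref{EqEntropy}, and \eqref{EqGain} imply that
\[\log|\mathcal P|\leq(N+2\ell)\log k+N\log\frac{k^3}{n}-4d(\Sigma)\log2+O(n).\]
The lemma now follows from \eqref{EqN} and the inequalities $0\leq k\log(k^3/n)\leq k\log k\leq n$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{Thm2} and Corollary~\ref{Cor1}]
There are at most $2^n$ cycle types. The short cycles are specified by at most $k$ points of the plot, so they can be chosen in at most $(n^2+1)^k=e^{O(n)}$ ways. By Lemma~\ref{LemSketches},
\[\sum_\Sigma2^{-4d(\Sigma)}\leq\sum_{d\geq0}2^{20n-d}=2^{20n+1}.\]
Summing the bound of Lemma~\ref{LemCount} over all these choices, we find that
\[\big|\{\pi\in\SAv_n(\ide_{k+1}):\cyc(\pi)\geq t\}\big|\leq k^n\left(\frac{k^3}{n}\right)^{n-2t}e^{O(n)}=\left(\frac{k^4}{n}\right)^n\left(\frac{n}{k^3}\right)^{2t}e^{O(n)}.\]

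If $\pi\in\Omega_n^{\{1,3\}}(\ide_{k+1})$, then $\pi^2=\pi^{-1}$ also avoids $\ide_{k+1}$, and $\cyc(\pi)\geq n/3$. Taking $t=n/3$ gives the upper bound in Corollary~\ref{Cor1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
For $k^2\leq n\leq k^3$, this is Theorem~\ref{Thm2} with $t=0$. Suppose instead that $n<k^2$, so that the minimum equals $n$. The upper bound follows from $n!\leq n^n$. If $n\leq3$, the lower bound only requires that $\SAv_n(\ide_{k+1})$ be nonempty, which follows from \eqref{EqTop}. If $n\geq4$, let $j=\lfloor\sqrt n\rfloor$. Then $2\leq j\leq k$ and $j^2\leq n\leq2j^2\leq j^3$, so Theorem~\ref{Thm2} gives
\[|\SAv_n(\ide_{k+1})|\geq|\SAv_n(\ide_{j+1})|\geq\left(\frac{j^4}{n}\right)^ne^{-O(n)}\geq\left(\frac n4\right)^ne^{-O(n)}.\qedhere\]
\end{proof}

\section{Concluding Remarks and Open Problems}\label{Sec:Conclusion}

Theorem~\ref{Thm1} determines the order of magnitude of $|\SAv_n(\ide_{k+1})|^{1/n}$ for all $n\leq k^3$. We have not determined the leading constant, and the value of $c_2$ that our proof provides is very large.

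\begin{question}
Does $|\SAv_{k^3}(\ide_{k+1})|^{1/k^3}/k$ converge as $k\to\infty$? Does $(n/k^4)|\SAv_n(\ide_{k+1})|^{1/n}$ converge when $n/k^2\to\infty$ and $n/k^3\to0$?
\end{question}

For $k^2\leq n\leq k^3$, Corollary~\ref{Cor1} shows that the permutations of order $1$ or $3$ form a proportion $(n/k^3)^{2n/3}e^{O(n)}$ of $\SAv_n(\ide_{k+1})$. More generally, if $n\geq k^2$ and $n/k^3\to0$, then Theorem~\ref{Thm2} implies that almost all members of $\SAv_n(\ide_{k+1})$ have $O(n/\log(k^3/n))=o(n)$ cycles. At $n=k^3$, the factor $e^{O(n)}$ conceals the typical cycle structure.

\begin{question}
Is the expected proportion of points that lie in $3$-cycles of a uniformly random element of $\SAv_{k^3}(\ide_{k+1})$ bounded away from $0$ as $k\to\infty$?
\end{question}

\end{document}
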